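\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\rk}{rk}

\def\F{\mathbb{F}}
\def\calQ{\mathcal{Q}}
\def\calW{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}

\title{Sums of two nilpotent matrices over a division ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Seguins Pazzis has classified the sums of two nilpotent matrices over a quaternion division algebra.
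We treat an arbitrary division ring $D$. A nonscalar matrix is the sum of two nilpotent ones if and only if it is similar to a
normalized Hessenberg matrix whose trace is a sum of $g$ additive commutators, where $g$ is read off the subdiagonal.

Let $n \geq 3$, and set aside the quadratic matrices and the rank $1$ perturbations of scalar matrices, for which we give exact criteria.
We show that the trace modulo commutators is the only obstruction for the remaining $n$-by-$n$ matrices if and only if every sum of commutators in $D$
is a sum of $n-2$ commutators. This gives a complete classification over central division algebras of every degree when $n \geq 4$.
We also extend Fillmore's theorem on prescribed diagonals to all division rings.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Over a field, the diagonals that occur in a similarity class are described by a theorem of Fillmore \cite{Fillmore}.

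\begin{theo}
Let $A$ be a nonscalar $n$-by-$n$ matrix over a field. Every list $(d_1,\dots,d_n)$ whose sum is the trace of $A$ is the diagonal of a matrix similar to $A$.
\end{theo}

A matrix with diagonal zero is the sum of its two strictly triangular parts. Hence a nonscalar matrix over a field is the sum of two nilpotent matrices
exactly when its trace vanishes.

Over a division ring, the trace is a similarity invariant only modulo commutators, and its vanishing is no longer enough.
Following work of de la Cruz et al.\ on sums of three nilpotent quaternionic matrices (see the account in \cite{dSP}),
de Seguins Pazzis found all the exceptions over quaternion algebras.

\begin{theo}[\cite{dSP}]\label{theo:dSP}
Let $\calQ$ be a quaternion division algebra, $n \geq 3$ and $A \in \Mat_n(\calQ)$. Suppose that $A$ is not a nonzero scalar matrix,
is not the sum of a scalar matrix and a rank $1$ matrix, and is not similar to $qI_3$ for any $q \in \calQ^\times$.
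Then $A$ is the sum of two nilpotent matrices if and only if it is similar to a matrix with diagonal zero, if and only if its reduced trace is zero.
\end{theo}

The same article settles the excluded matrices and the case $n=2$, and it treats the rank $1$ perturbations of scalar matrices over every division ring.
As far as we know, Theorem \ref{theo:dSP} had not been extended to any other noncommutative division ring.

Its proof uses two features of quaternions: they are quadratic over the center, and those with reduced trace zero are commutators.
The second feature is also lost in higher degree. Amitsur and Rowen \cite{AR} proved that, in a finite-dimensional central division algebra,
every element with reduced trace zero is a sum of \emph{two} commutators, and that one is enough in degrees $2$ and $3$.
Jang \cite{Jang} has recently constructed an algebra of degree $4$ in which one is not enough.

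We will see that the problem is governed by the number of commutators needed to write the trace. Each similarity class can absorb a certain number of them,
and we compute that number. To state the results we need some normal forms.

\subsection{Commutators and normal forms}\label{section:review}

Throughout, $D$ is a division ring with center $\F$, $V$ is a right vector space over $D$ with finite dimension $n \geq 2$, and $u$ is an endomorphism of $V$.
The matrix $M=(m_{i,j})$ of $u$ in a basis $(e_1,\dots,e_n)$ is defined by $u(e_j)=\sum_i e_i\,m_{i,j}$, and $\Tr(M)$ is the sum of its diagonal entries.
We call $u$ \textbf{scalar} if $u=\id_V\lambda$ with $\lambda \in \F$. An eigenvector of $u$ is a nonzero vector $x$ such that $u(x) \in xD$.

A commutator is an element $[a,b]:=ab-ba$. We denote by $\calW_k$ the set of all sums of $k$ commutators of $D$, with $\calW_0=\{0\}$,
and by $\calW$ the union of these sets. The sequence $(\calW_k)$ is nondecreasing, and each $\calW_k$ is stable under conjugation and under multiplication by elements of $\F$.
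Two conjugate elements differ by a commutator, since
\begin{equation}\label{eq:conj}
c^{-1}ac-a=[c^{-1}a,c].
\end{equation}
The \textbf{width} $w(D)$ is the least $k$ such that $\calW_k=\calW$, or $\infty$ if there is none.
The class of $\Tr(M)$ in $D/\calW$ does not depend on the matrix $M$ that represents $u$, and we denote it by $\tr(u)$.

If $D$ is centrally finite (i.e., finite-dimensional over $\F$), the theorem of Amitsur and Rowen says that $\calW$ is the kernel of the reduced trace $\Trd : D \to \F$
and that $w(D) \leq 2$. In that case $\tr(u)=0$ means that $u$ has reduced trace zero.

Let $R:=D[t]$, with $t$ a central indeterminate, and view $V$ as a right $R$-module through $xt:=u(x)$. We will use the following classical result.

\begin{theo}[Normal form]\label{theo:normalform}
There are nonconstant monic polynomials $f_1,\dots,f_s$ in $R$ and monic polynomials $p_1,\dots,p_{s-1}$ in $\F[t]$ such that
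$$V \cong R/f_1R \oplus \cdots \oplus R/f_sR \quad \text{and} \quad f_iR \subseteq p_iR \subseteq f_{i+1}R \quad \text{for all $i<s$.}$$
\end{theo}

This is the diagonal reduction of $tI_n-M$ over the principal ideal domain $R$
(see \cite[Chapter 3, Theorem 16]{Jacobson} or \cite[Theorem 8.1.1]{Cohn}),
combined with the fact that every two-sided ideal of $R$ is generated by an element of $\F[t]$.

The $f_i$ are not unique, but their degrees $\delta_1 \geq \cdots \geq \delta_s$ are (Lemma \ref{lemma:generated}). We write $\delta(u):=(\delta_1,\dots,\delta_s)$.
The bases $(1,t,\dots,t^{\delta_i-1})$ of the summands yield a direct sum of companion matrices, with ones on their subdiagonals,
that represents $u$. We call it a \textbf{Frobenius form} of $u$. The \textbf{genus} of a nonscalar endomorphism $u$ is
$$g(u):=\binom{n-1}{2}-\sum_{i=1}^s (i-1)\,\delta_i.$$

A matrix $H=(h_{i,j})$ is a \textbf{normalized Hessenberg matrix} if $h_{i,j}=0$ whenever $i>j+1$, and $h_{k+1,k} \in \{0,1\}$ for all $k$.
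A \textbf{Hessenberg form} of $u$ is a normalized Hessenberg matrix $H$ that represents $u$ and satisfies $h_{2,1}=1$. Its genus is the integer
$$g(H):=\sum_{2 \leq k \leq n-1,\ h_{k+1,k}=1} (n-k).$$
We will see that $g(u)$ is the greatest genus of a Hessenberg form of $u$, and that the Frobenius forms attain it.

\subsection{The main theorems}

Our first theorem holds without any assumption on $D$.

\begin{theo}[General criterion]\label{theo:general}
Let $u$ be nonscalar. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $u$ is the sum of two nilpotent endomorphisms;
\item $u$ is represented by a matrix with diagonal zero;
\item $u$ has a Hessenberg form $H$ such that $\Tr(H)$ is a sum of $g(H)$ commutators.
\end{enumerate}
If $w(D) \leq g(u)$, they are also equivalent to $\tr(u)=0$.
\end{theo}

The equivalence of (i) and (ii) is obtained in \cite{dSP} over quaternion algebras as a consequence of the classification,
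and the lack of a direct proof is noted there. Lemma \ref{lemma:flags} supplies one.
The equivalence of (ii) and (iii) is a case of Theorem \ref{theo:diagonals}, which describes all the diagonals of the matrices that represent $u$.

The exceptions to the trace criterion must therefore have small genus.
As in \cite{dSP}, $u$ is of \textbf{special type I} if it is scalar and nonzero, and of \textbf{special type II} if it is the sum of a scalar endomorphism and a rank $1$ endomorphism.
Type I endomorphisms are never sums of two nilpotent ones. We say that $u$ is \textbf{quadratic} if it is annihilated by a polynomial of degree $2$ of $\F[t]$,
and of \textbf{special type III} if moreover this polynomial is irreducible and $n=3$.
Over a quaternion algebra, our type III consists of the nonscalar endomorphisms that bear this name in \cite{dSP} (Remark \ref{rem:typeIII}).

\begin{theo}[Exact range of the trace criterion]\label{theo:width}
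Let $D$ be a division ring and $n \geq 3$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $w(D) \leq n-2$;
\item every endomorphism $u$ of $D^n$ that satisfies $\tr(u)=0$, and is neither quadratic nor of special type II, is the sum of two nilpotent endomorphisms.
\end{enumerate}
\end{theo}

The two excluded families can be settled over every division ring. To do so we extend the \textbf{supertrace} $\str(u)$, a conjugacy class of $D$ that is defined in \cite{dSP} for type II,
to the following nonscalar endomorphisms.
\begin{itemize}
\item Call $u$ \textbf{almost split} if it is represented by a triangular matrix $T$ with at most one noncentral diagonal entry. Then $\str(u)$ is the class of $\Tr(T)$.
This covers type II, and also the endomorphisms annihilated by a reducible quadratic polynomial of $\F[t]$.
\item Suppose that $u$ is annihilated by an irreducible polynomial $t^2-\lambda t-\mu$ of $\F[t]$. If $n=2m$, then $\str(u):=\{m\lambda\}$.
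If $n=2m+1$, then $\str(u)$ is the class of $m\lambda+q$, where $q$ is a root of that polynomial in $D$.
\end{itemize}
We check in Section \ref{section:special} that these definitions make sense.

\begin{theo}[Special endomorphisms]\label{theo:special}
Let $u$ be nonscalar, and either almost split or quadratic. Then $u$ is the sum of two nilpotent endomorphisms if and only if
$\str(u) \subseteq \calW_{g(u)}$.
\end{theo}

In genus zero this gives back the results of \cite{dSP} on types II and III.
Together, Theorems \ref{theo:width} and \ref{theo:special} classify the sums of two nilpotent matrices of $\Mat_n(D)$ whenever $n \geq \max(3,w(D)+2)$.
For centrally finite division rings the outcome is the following.

\begin{theo}[Central division algebras of any degree]\label{theo:central}
Let $D$ have dimension $d^2$ over its center $\F$. Let $n \geq 4$, and let $u$ be of neither special type I nor special type II.
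Then $u$ is the sum of two nilpotent endomorphisms if and only if its reduced trace is zero, except when all the following conditions hold:
\begin{enumerate}[(a)]
\item $\car(\F)$ is an odd prime that divides $d$, and $1$ is not a commutator in $D$;
\item $n=4$, and $u$ is represented by $K \oplus K$ for some $K=\begin{bmatrix} 0 & \mu \\ 1 & \lambda \end{bmatrix} \in \Mat_2(\F)$ with $\lambda \neq 0$.
\end{enumerate}
In that case $u$ has reduced trace zero and is not the sum of two nilpotent endomorphisms.
\end{theo}

The bound $n \geq 4$ is optimal: by Theorem \ref{theo:width}, Jang's algebra has a $3$-by-$3$ matrix with reduced trace zero
that is of no special type and is not the sum of two nilpotent matrices.
For $n \leq 3$, exact criteria over every division ring are given in Section \ref{section:small}.

We leave two points open. First, we do not know whether condition (a) is ever satisfied; this question contains a case of Albert's cyclicity problem (Remark \ref{rem:cyclic}).
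Second, when $g(u)<w(D)$ and Theorem \ref{theo:special} does not apply, our criterion is exact but still involves a search among normal forms.
Over centrally finite division rings, this affects only the case $n=2$ and the cyclic endomorphisms in dimension $3$.

\subsection{Organization of the article}

Section \ref{section:genus} studies the genus and lists the endomorphisms of genus $0$ or $1$.
Section \ref{section:tools} follows the trace through elementary changes of basis, and Section \ref{section:general} deduces Theorem \ref{theo:general}.
Theorem \ref{theo:special} is proved in Section \ref{section:special}, and dimensions $2$ and $3$ are treated in Section \ref{section:small}.
Theorems \ref{theo:width} and \ref{theo:central} are proved in the last section.

The method is the classical reduction to Hessenberg form by Gaussian elimination. Clearing the $k$-th column changes the trace by a sum of $n-k$ commutators.
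The main point is that the step can be reversed so as to produce \emph{any} such sum.
For this we adjust one row by adding multiples of $e_k$ to the later basis vectors, a device that is used with $k=1$ in the last section of \cite{dSP}.

\section{Additional results on the genus}\label{section:genus}

We keep the notation of Theorem \ref{theo:normalform}. The inclusions there show that $\delta_j \geq \deg p_j \geq \delta_{j+1}$ for $j<s$.
They also show that $p_j$ annihilates $R/f_iR$ for $i>j$, while $(R/f_iR)\,p_j=p_jR/f_iR$ for $i \leq j$. Hence
\begin{equation}\label{eq:rank}
\dim_D (Vp_j)=\sum_{i=1}^j (\delta_i-\deg p_j) \qquad (1 \leq j<s).
\end{equation}
If $\delta_1=1$, then $s=n \geq 2$, $\deg p_1=1$ and $Vp_1=0$, so $u$ is scalar.
Thus $\delta_1 \geq 2$ for every nonscalar $u$, and its Frobenius forms are Hessenberg forms.

\begin{lemma}\label{lemma:generated}
For $1 \leq j \leq s$, the greatest dimension of a submodule of $V$ generated by $j$ vectors is $\delta_1+\cdots+\delta_j$.
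\end{lemma}

\begin{proof}
The sum of the first $j$ summands has this dimension, and the case $j=s$ is clear. Let $j<s$ and let $W$ be generated by $j$ vectors.
Then $W/Wp_j$ is a quotient of $(R/p_jR)^j$, and $Wp_j \subseteq Vp_j$. By \eqref{eq:rank},
$\dim W \leq j\deg p_j+\dim (Vp_j)=\delta_1+\cdots+\delta_j$.
\end{proof}

\begin{prop}\label{prop:maxgenus}
Let $u$ be nonscalar. Every Hessenberg form $H$ of $u$ satisfies $g(H) \leq g(u)$, with equality if $H$ is a Frobenius form.
\end{prop}

\begin{proof}
Let $(e_1,\dots,e_n)$ be a basis in which $H$ represents $u$. Let $k_1<\cdots<k_{r-1}$ be the indices $k$ such that $h_{k+1,k}=0$, and put $k_r:=n$.
As $k_1 \geq 2$, we have
$$g(H)=\binom{n-1}{2}-\sum_{j=1}^{r-1}(n-k_j), \qquad g(u)=\binom{n-1}{2}-\sum_{j=1}^{s-1}(n-\delta_1-\cdots-\delta_j).$$
The subspace $\Vect(e_1,\dots,e_{k_j})$ is a submodule, generated by the $j$ vectors $e_1,e_{k_1+1},\dots,e_{k_{j-1}+1}$.
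Lemma \ref{lemma:generated} gives $k_j \leq \delta_1+\cdots+\delta_j$ for $j \leq \min(r,s)$, which forces $r \geq s$. The inequality follows.
For a Frobenius form, $r=s$ and $k_j=\delta_1+\cdots+\delta_j$ for all $j$.
\end{proof}

\begin{prop}\label{prop:smallgenus}
Let $u$ be nonscalar.
\begin{enumerate}[(a)]
\item If $\delta_1 \geq 3$, then $u$ is neither quadratic nor of special type II, and $g(u) \geq n-2$. Equality holds if $\delta(u)=(3,1,\dots,1)$.
\item If $\delta_1=2$ and exactly $m$ of the $\delta_i$ equal $2$, then $g(u)=(m-1)(n-m-1)$. If moreover $n \geq 3$, then $u$ is quadratic or of special type II.
\item $g(u)=0$ if and only if $n=2$ or $u$ is of special type II or III.
\item $g(u)=1$ if and only if $\delta(u)=(3)$ or $\delta(u)=(2,2)$. In the latter case $f_1=f_2 \in \F[t]$.
\end{enumerate}
\end{prop}

\begin{proof}
We compute $g(u)$ on a Frobenius form.

(a) The index $k=2$ contributes $n-2$, and it is the only one to contribute if $\delta(u)=(3,1,\dots,1)$.
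If $u$ is quadratic or of type II, every submodule generated by one vector has dimension at most $2$, so $\delta_1 \leq 2$.

(b) The contributing indices are $3,5,\dots,2m-1$, and
$$\sum_{i=2}^m (n-2i+1)=(m-1)(n-m-1).$$
If $n \geq 3$, then $s \geq 2$. By \eqref{eq:rank}, either $\deg p_1=2$ and $Vp_1=0$, or $\deg p_1=1$ and $\dim(Vp_1)=1$.
So $u$ is quadratic or of type II.

(c) By (a) and (b), and since $n \geq 2m$, we have $g(u)=0$ if and only if $\delta(u)=(2,1,\dots,1)$. This holds if $n=2$ or if $u$ is of type III.
It holds for type II because $j$ vectors then generate a submodule of dimension at most $j+1$.

Conversely, let $\delta(u)=(2,1,\dots,1)$. If $n \geq 4$, then $s \geq 3$, $\deg p_2=1$ and $\dim(Vp_2)=1$, so $u$ is of type II.
Let $n=3$, and suppose that $u$ is of neither type II nor type III. By (b), $u$ is annihilated by $(t-\alpha)(t-\beta)$ for some $\alpha,\beta$ in $\F$.
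Then $\rk(u-\id_V\alpha)+\rk(u-\id_V\beta) \leq 3$. Both ranks are nonzero, so one equals $1$, a contradiction.

(d) The first statement follows from (a) and (b). If $\delta(u)=(2,2)$, then $f_1$, $p_1$ and $f_2$ are monic of degree $2$, and hence they are equal.
\end{proof}

\section{Tools for the general criterion}\label{section:tools}

\subsection{Two nilpotent endomorphisms}

The next lemma rests on the classical fact, equivalent to the Bruhat decomposition, that two complete flags have a common adapted basis. We recall the argument.

\begin{lemma}\label{lemma:flags}
Let $a$ and $b$ be nilpotent endomorphisms of $V$. There is a basis in which the matrices of $a$ and $b$ both have diagonal zero.
\end{lemma}

\begin{proof}
Choose complete flags $(E_i)_{0 \leq i \leq n}$ and $(G_j)_{0 \leq j \leq n}$ of $V$ with $a(E_i) \subseteq E_{i-1}$ and $b(G_j) \subseteq G_{j-1}$ for $i,j \geq 1$.
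For $x \in V$, let $\ell(x)$ be the least $j$ such that $x \in G_j$. For each $i \geq 1$, pick $e_i \in E_i \setminus E_{i-1}$ with $\ell(e_i)$ minimal.
Then $(e_1,\dots,e_i)$ is a basis of $E_i$.

If $i<k$ and $\ell(e_i)=\ell(e_k)$, then $\ell(e_k-e_ic)<\ell(e_k)$ for some $c \in D$, which contradicts the choice of $e_k$.
So $i \mapsto \ell(e_i)$ is a permutation of $\{1,\dots,n\}$, and $G_j$ is spanned by the $j$ vectors $e_i$ with $\ell(e_i) \leq j$.
Thus $a(e_i) \in E_{i-1}$ and $b(e_i) \in G_{\ell(e_i)-1}$ are both linear combinations of basis vectors other than $e_i$.
\end{proof}

\subsection{Elementary changes of basis}

Let $M$ represent $u$ in $(e_1,\dots,e_n)$. Permuting the basis permutes the diagonal of $M$. We use two further operations.
\begin{itemize}
\item The \textbf{dilation} $e_j \leftarrow e_jc$, with $c \in D^\times$, replaces $m_{j,j}$ with $c^{-1}m_{j,j}c$ and keeps the other diagonal entries.
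By \eqref{eq:conj}, it adds $[c^{-1}m_{j,j},c]$ to the trace.
\item The \textbf{transvection} $e_j \leftarrow e_j+e_ic$, with $i \neq j$ and $c \in D$, adds to column $j$ the product of column $i$ by $c$ on the right,
and then subtracts from row $i$ the product of row $j$ by $c$ on the left.
On the diagonal, it adds $m_{j,i}c$ to $m_{j,j}$ and $-c\,m_{j,i}$ to $m_{i,i}$. Hence it adds $[m_{j,i},c]$ to the trace.
\end{itemize}
In particular, a transvection preserves the trace when $c$ or $m_{j,i}$ is central.

\begin{lemma}\label{lemma:unitriangular}
Let $H$ be a normalized Hessenberg matrix that represents an endomorphism $v$ in a basis $(e_1,\dots,e_r)$.
If $e'_j \in e_j+\Vect(e_1,\dots,e_{j-1})$ for all $j$, then the matrix of $v$ in $(e'_1,\dots,e'_r)$ is a normalized Hessenberg matrix with the same subdiagonal and the same trace as $H$.
\end{lemma}

\begin{proof}
It suffices to treat a transvection $e_j \leftarrow e_j+e_ic$ with $i<j$. It preserves the congruences
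$v(e_k) \equiv e_{k+1}h_{k+1,k}$ modulo $\Vect(e_1,\dots,e_k)$, and it preserves the trace because $h_{j,i} \in \{0,1\}$.
\end{proof}

\subsection{The first column}

We say that $M \in \Mat_n(D)$ is \textbf{$k$-reduced} if, for every $j \leq k$, we have $m_{j+1,j} \in \{0,1\}$ and $m_{i,j}=0$ for all $i>j+1$.

\begin{lemma}\label{lemma:start}
Let $M \in \Mat_n(D)$ be nonscalar, with diagonal $(d_1,\dots,d_n)$. Then $M$ is similar to a $1$-reduced matrix $M'$ with $m'_{2,1}=1$
and $\Tr(M')=d'_1+\cdots+d'_n$, where each $d'_i$ is conjugate to $d_i$.
\end{lemma}

\begin{proof}
We may apply permutations and dilations freely. Suppose first that $M$ is diagonal. If all the $d_i$ are equal, they are noncentral, and a dilation makes two of them differ.
So we can assume that $d_1 \neq d_2$. The transvection $e_1 \leftarrow e_1+e_2$ then preserves the diagonal and makes the $(2,1)$ entry nonzero.

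In any case we can now assume, after a permutation, that $m_{2,1} \neq 0$. Apply $e_i \leftarrow e_i\,m_{i,1}$ for each $i \geq 2$ with $m_{i,1} \neq 0$.
Afterwards $m_{2,1}=1$ and $m_{i,1} \in \{0,1\}$ for $i \geq 3$. The transvections $e_2 \leftarrow e_2+e_i\,m_{i,1}$, for $i \geq 3$, preserve the trace and yield $M'$.
\end{proof}

The next lemma is a variant of the usual proof of Fillmore's theorem. A close statement over division rings appears in \cite{AR}.

\begin{lemma}\label{lemma:distribute}
Let $M \in \Mat_n(D)$ be $1$-reduced with $m_{2,1}=1$. Every list $(d_1,\dots,d_n)$ with sum $\Tr(M)$ is the diagonal of a matrix similar to $M$.
\end{lemma}

\begin{proof}
The transvections $e_2 \leftarrow e_2-e_i$, for $i \geq 3$, preserve the trace and lead to $m_{j,1}=1$ for all $j \geq 2$.
Then, for $j \geq 2$, the transvection $e_j \leftarrow e_j+e_1c_j$ adds $c_j$ to $m_{j,j}$ and $-c_j$ to $m_{1,1}$.
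It changes no other diagonal entry, and no entry $m_{i,1}$ with $i \geq 2$. So we can reach $m_{j,j}=d_j$ for all $j \geq 2$ with the trace unchanged, and then $m_{1,1}=d_1$.
\end{proof}

\subsection{Reducing a column, and the reverse step}

If $M$ is $(k-1)$-reduced, then $u(e_1),\dots,u(e_{k-1})$ lie in $\Vect(e_1,\dots,e_k)$.
Hence \emph{a change of basis that fixes $e_1,\dots,e_k$ preserves the first $k-1$ columns}. All the operations in the next two proofs are of this kind.

\begin{lemma}\label{lemma:reduce}
Let $1 \leq k \leq n-1$, and let $M \in \Mat_n(D)$ be $(k-1)$-reduced. Then $M$ is similar to a $k$-reduced matrix $M'$ with the same first $k-1$ columns, such that
$\Tr(M')=\Tr(M)$ if $m'_{k+1,k}=0$, and $\Tr(M')-\Tr(M) \in \calW_{n-k}$ otherwise.
\end{lemma}

\begin{proof}
If $m_{i,k}=0$ for all $i>k$, take $M':=M$. Otherwise, permute $e_{k+1},\dots,e_n$ so that $m_{k+1,k} \neq 0$.
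Apply the dilation $e_{k+1} \leftarrow e_{k+1}m_{k+1,k}$, and then the transvections $e_{k+1} \leftarrow e_{k+1}+e_j\,m_{j,k}$ for $j \geq k+2$.
The resulting matrix is $k$-reduced with $(k+1,k)$ entry $1$, and each of these $n-k$ operations has added a commutator to the trace.
\end{proof}

\begin{lemma}[Key lemma]\label{lemma:key}
Let $1 \leq k \leq n-1$, let $M \in \Mat_n(D)$ be $k$-reduced with $m_{k+1,k}=1$, and let $c \in \calW_{n-k}$.
Then $M$ is similar to a matrix with the same first $k-1$ columns and with trace $\Tr(M)+c$.
\end{lemma}

\begin{proof}
Write $c=\sum_{j=k+1}^n [x_j,y_j]$. We can assume that $y_{k+1} \neq 0$, by replacing it with $1$ if it vanishes.

For $j>k$, the transvection $e_j \leftarrow e_j+e_kc_j$ preserves the trace, because $m_{j,k} \in \{0,1\}$.
It preserves the entries $m_{i,k}$ with $i>k$, and its only effect on row $k+1$ is to add $c_j$ to $m_{k+1,j}$.
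Using these transvections, we can assume that
$$m_{k+1,j}=x_j \quad \text{for } j \geq k+2, \qquad m_{k+1,k+1}=y_{k+1}x_{k+1}-\sum_{j=k+2}^n x_jy_j.$$

Next, apply $e_{k+1} \leftarrow e_{k+1}+e_jy_j$ successively for $j=k+2,\dots,n$. This operation adds $[x_j,y_j]$ to the trace,
and its only effect on row $k+1$ is to add $x_jy_j$ to the diagonal entry. At the end, that entry equals $y_{k+1}x_{k+1}$.
The dilation $e_{k+1} \leftarrow e_{k+1}y_{k+1}$ turns it into $x_{k+1}y_{k+1}$, and so adds $[x_{k+1},y_{k+1}]$ to the trace.
\end{proof}

\section{Proof of the general criterion}\label{section:general}

We first extend Fillmore's theorem to every division ring.

\begin{theo}\label{theo:diagonals}
Let $u$ be nonscalar, and let $(d_1,\dots,d_n) \in D^n$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $u$ is represented by a matrix with diagonal $(d_1,\dots,d_n)$;
\item there are a Hessenberg form $H$ of $u$ and respective conjugates $d'_1,\dots,d'_n$ of $d_1,\dots,d_n$ such that
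$d'_1+\cdots+d'_n-\Tr(H) \in \calW_{g(H)}$.
\end{enumerate}
\end{theo}

\begin{proof}
Assume (i). Lemma \ref{lemma:start} gives a $1$-reduced matrix of $u$ with $(2,1)$ entry $1$ and trace $\sum_i d'_i$.
Apply Lemma \ref{lemma:reduce} for $k=2,\dots,n-1$ in turn. Column $k$ is not modified after step $k$, and we end up with a Hessenberg form $H$.
Step $k$ changes the trace by an element of $\calW_{n-k}$ if $h_{k+1,k}=1$, and does not change it otherwise. This gives (ii).

Assume (ii). Let $I$ be the set of all $k \geq 2$ such that $h_{k+1,k}=1$, and write
$$\sum_i d'_i-\Tr(H)=\sum_{k \in I} c_k \quad \text{with } c_k \in \calW_{n-k}.$$
Starting from $H$, apply Lemma \ref{lemma:key} with $c=c_k$, for the indices $k \in I$ in \emph{decreasing} order.
This is possible because, when $k$ is reached, the current matrix still has the same first $k$ columns as $H$.
The final matrix has the same first column as $H$, and its trace is $\sum_i d'_i$.
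By Lemma \ref{lemma:distribute} it is similar to a matrix with diagonal $(d'_1,\dots,d'_n)$, and dilations yield (i).
\end{proof}

\begin{cor}\label{cor:Fillmore}
Let $u$ be nonscalar with $w(D) \leq g(u)$. A list $(d_1,\dots,d_n)$ is the diagonal of a matrix that represents $u$ if and only if
the class of $d_1+\cdots+d_n$ in $D/\calW$ is $\tr(u)$.
\end{cor}

\begin{proof}
The condition is clearly necessary. If it holds, a Frobenius form $H$ of $u$ satisfies
$\sum_i d_i-\Tr(H) \in \calW=\calW_{g(H)}$ by Proposition \ref{prop:maxgenus}, and Theorem \ref{theo:diagonals} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:general}]
Lemma \ref{lemma:flags} shows that (i) implies (ii), and the converse is obtained by splitting the matrix into its strictly triangular parts.
The remaining statements are Theorem \ref{theo:diagonals} and Corollary \ref{cor:Fillmore} for the zero list.
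\end{proof}

\section{Special endomorphisms}\label{section:special}

Here we prove Theorem \ref{theo:special}. The zeros on the subdiagonal of a Hessenberg form $H$ of $u$ make it block-triangular.
Each diagonal block has only ones on its subdiagonal, and it represents a subquotient of the module $V$ that is generated by the first basis vector of the block.
We call these the \textbf{blocks} of $H$.

\subsection{The almost split case}

\begin{lemma}\label{lemma:triangular}
Let $u$ be represented by a triangular matrix with diagonal $(a_1,\dots,a_n)$. The trace of every Hessenberg form of $u$ can be written
$a'_1+\cdots+a'_n$, where each $a'_i$ is conjugate to $a_i$.
\end{lemma}

\begin{proof}
The composition factors of $V$ are the $1$-dimensional modules $R/(t-a_i)R$. Two modules $R/(t-a)R$ and $R/(t-b)R$ are isomorphic if and only if $a$ and $b$ are conjugate.

Consider a block of size $r$ of a Hessenberg form, the corresponding subquotient $W$, and its basis $(e_1,\dots,e_r)$.
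By the Jordan--H\"older theorem, there is a chain of submodules $W=W_1 \supset \cdots \supset W_{r+1}=0$ with $1$-dimensional quotients.
We construct generators $x_i$ of the modules $W_i$, starting from $x_1:=e_1$. Given $x_i$ with $i \leq r$, its class spans $W_i/W_{i+1}$, so there is $q_i \in D$ with
$$x_{i+1}:=x_i(t-q_i) \in W_{i+1}.$$
Since $R=D+(t-q_i)R$, we have $W_i=x_iD+x_{i+1}R$. Comparing dimensions shows that $x_{i+1}$ generates $W_{i+1}$.

By induction, $x_i \in e_i+\Vect(e_1,\dots,e_{i-1})$ for $i \leq r$, and $x_{r+1}=0$. The matrix of the action of $t$ in the basis $(x_1,\dots,x_r)$ has diagonal $(q_1,\dots,q_r)$.
By Lemma \ref{lemma:unitriangular}, the trace of the block is $q_1+\cdots+q_r$. As $W_i/W_{i+1} \cong R/(t-q_i)R$,
we conclude by summing over the blocks and applying the Jordan--H\"older theorem to $V$.
\end{proof}

Let $u$ be nonscalar and almost split. At most one $a_i$ is noncentral, so $\sum_i a'_i$ is conjugate to $\sum_i a_i$.
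Hence $\str(u)$ is well defined and contains the trace of every Hessenberg form of $u$.
By Proposition \ref{prop:maxgenus}, condition (iii) of Theorem \ref{theo:general} is therefore equivalent to $\str(u) \subseteq \calW_{g(u)}$.

If $u$ is annihilated by $(t-\alpha)(t-\beta)$ with $\alpha,\beta$ in $\F$, then it is scalar on $\im(u-\id_V\alpha)$ and on the quotient by that subspace, so it is almost split.
It remains to treat the irreducible case.

\subsection{The irreducible quadratic case}

Let $u$ be annihilated by an irreducible polynomial $p=t^2-\lambda t-\mu$ of $\F[t]$, and put $m:=\lfloor n/2 \rfloor$.

We recall why any two roots $a,b$ of $p$ in $D$ are conjugate (a case of Dickson's theorem). The element $c:=a+b-\lambda$ satisfies $ac=ab+\mu=cb$, which settles the case $c \neq 0$.
If $c=0$, we first replace $a$ with a different conjugate, which exists because $a \notin \F$. Since $\lambda-a$ is also a root of $p$, it follows from \eqref{eq:conj} that
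\begin{equation}\label{eq:roots}
a+b-\lambda=b-(\lambda-a) \in \calW_1 \quad \text{for all roots $a,b$ of $p$ in $D$.}
\end{equation}

The blocks of a Hessenberg form of $u$ are annihilated by $p$, so they have size at most $2$. A block of size $1$ is a root of $p$.
A block of size $2$ has trace $\lambda$, as we see by applying Lemma \ref{lemma:unitriangular} to the basis $(e_1,e_1t)$ of the corresponding subquotient.

At most one $\delta_i$ equals $1$. Indeed, if $\delta_{s-1}=\delta_s=1$, then $p_{s-1}$ has degree $1$ and annihilates $R/f_sR$, so $p$ has a root in $\F$.
Hence a Frobenius form of $u$ has $m$ blocks of size $2$, and one block of size $1$ if $n$ is odd.
This shows that $\str(u)$ is well defined and contains the trace of that form, and that $g(u)=(m-1)(n-m-1)$.
If $\str(u) \subseteq \calW_{g(u)}$, Theorem \ref{theo:general} shows that $u$ is the sum of two nilpotent endomorphisms.

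Conversely, let $H$ be a Hessenberg form of $u$ with $\Tr(H) \in \calW_{g(H)}$, and let $j$ be the number of its blocks of size $2$, so that $1 \leq j \leq m$.
The $i$-th such block starts at an index at least $2i-1$, so
$$g(H) \leq \sum_{i=2}^j (n-2i+1)=(j-1)(n-j-1).$$
Moreover $\Tr(H)=j\lambda+q_1+\cdots+q_{n-2j}$, where the $q_i$ are roots of $p$. Applying \eqref{eq:roots} to $m-j$ disjoint pairs of these roots,
we find $\sigma \in \str(u)$ with $\sigma-\Tr(H) \in \calW_{m-j}$. Finally,
$$g(u)-(j-1)(n-j-1)=(m-j)(n-m-j) \geq m-j,$$
because $n-m-j \geq 1$ when $j<m$. Hence $\sigma \in \calW_{g(u)}$. This completes the proof of Theorem \ref{theo:special}.

\begin{Rem}\label{rem:typeIII}
If $u$ is of special type III, then $g(u)=0$ and $\str(u)$ is the class of the noncentral element $\lambda+q$. So $u$ is never the sum of two nilpotent endomorphisms.
Here $V$ is a module over the simple Artinian ring $D \otimes_\F (\F[t]/(p))$ and has a $1$-dimensional summand, so $u$ is represented by $qI_3$.
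Conversely, $qI_3$ is of type III whenever $q$ has degree $2$ over $\F$.
\end{Rem}

\section{The $2$-dimensional and $3$-dimensional cases}\label{section:small}

In these dimensions, only companion matrices are needed in Theorem \ref{theo:general}.

\begin{prop}
Let $n=2$ and let $u$ be nonscalar. Then $u$ is the sum of two nilpotent endomorphisms if and only if some eigenvector of $u^2$ is not an eigenvector of $u$.
\end{prop}

\begin{proof}
All Hessenberg forms have genus $0$. By Theorem \ref{theo:general} and Lemma \ref{lemma:unitriangular}, $u$ is the sum of two nilpotent endomorphisms
if and only if its matrix in some basis $(x,u(x))$ has trace $0$. This means that $u^2(x) \in xD$.
\end{proof}

\begin{prop}
Let $n=3$, and let $u$ be nonscalar and of neither special type II nor special type III. Then $u$ is represented by a companion matrix.
It is the sum of two nilpotent endomorphisms if and only if some companion matrix that represents it has a commutator as its trace.
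\end{prop}

\begin{proof}
By Proposition \ref{prop:smallgenus} we have $\delta(u)=(3)$, and $u$ is not quadratic. A companion matrix of size $3$ has genus $1$, so the condition is sufficient.

Conversely, let $H$ be a Hessenberg form of $u$, in a basis $(e_1,e_2,e_3)$, with $\Tr(H) \in \calW_{g(H)}$.
If $h_{3,2}=1$, we pass to the basis $(e_1,u(e_1),u^2(e_1))$ and conclude by Lemma \ref{lemma:unitriangular}.
If $h_{3,2}=0$, then $\Tr(H)=0$, and by the same lemma we can assume that
$$H=\begin{bmatrix} 0 & b & x \\ 1 & a & y \\ 0 & 0 & -a \end{bmatrix}.$$
For $z \in D$, put $v_z:=e_3-e_1(y+az+za)+e_2z$. A direct computation gives
$$u(v_z)=-v_za+e_1\varphi(z), \quad \text{where } \varphi(z):=x-ya+bz-aza-za^2.$$
Suppose that $c:=\varphi(z)$ is nonzero for some $z$. The matrix of $u$ in the basis $(v_z,e_1c,e_2c)$ is a Hessenberg form with subdiagonal $(1,1)$
and trace $c^{-1}ac-a \in \calW_1$, so we are back in the first case.

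Suppose finally that $\varphi=0$. Taking $z=0$ and $z=1$ gives $x=ya$ and $b=2a^2$. With the derivation $\partial : z \mapsto [a,z]$,
the identity $\varphi=0$ becomes $2a\,\partial(z)=-\partial(z)\,a$. Hence, for all $z \in D$,
$$0=2a\,\partial(z^2)+\partial(z^2)\,a=\partial(z)(za-az)+2(az-za)\,\partial(z)=\partial(z)^2.$$
So $a$ is central. The polynomial $t^2-at-2a^2=(t+a)(t-2a)$ then annihilates $e_1$, $e_2$ and $v_0$.
Thus $u$ is quadratic, a contradiction.
\end{proof}

\section{The trace criterion}

\subsection{Arbitrary division rings}

The following examples show that the bound $w(D) \leq g(u)$ in Theorem \ref{theo:general} is sharp.

\begin{lemma}\label{lemma:sharp}
Let $\delta_1>\delta_2 \geq \cdots \geq \delta_s$ be positive integers with sum $n$ (possibly $s=1$), and let $a \in D$.
Let $u$ be represented by the direct sum of the companion matrices of $t^{\delta_1-1}(t-a),\,t^{\delta_2},\dots,t^{\delta_s}$.
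Then $\delta(u)=(\delta_1,\dots,\delta_s)$, and $u$ is the sum of two nilpotent endomorphisms if and only if $a \in \calW_{g(u)}$.
\end{lemma}

\begin{proof}
The given matrix is a Frobenius form, with $p_i=t^{\delta_{i+1}}$. It is nonscalar and lower-triangular, one of its diagonal entries is $a$, and the others are zero.
Hence $u$ is almost split, $\str(u)$ is the class of $a$, and Theorem \ref{theo:special} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:width}]
Assume that $w(D) \leq n-2$, and let $u$ be neither quadratic nor of type II. Then $u$ is nonscalar, and Proposition \ref{prop:smallgenus} gives
$\delta_1 \geq 3$ and $g(u) \geq n-2$. If $\tr(u)=0$, we conclude by Theorem \ref{theo:general}.

Conversely, assume (ii) and let $a \in \calW$. Take the endomorphism $u$ of Lemma \ref{lemma:sharp} with $\delta(u)=(3,1,\dots,1)$.
We have $\tr(u)=0$. By Proposition \ref{prop:smallgenus}, $u$ is neither quadratic nor of type II, and $g(u)=n-2$. Hence $a \in \calW_{n-2}$.
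\end{proof}

If $w(D) \leq 1$ and $n \geq 3$, Theorem \ref{theo:general} and Proposition \ref{prop:smallgenus}(c) show that the trace criterion can fail only for the special types I, II and III.
This recovers Theorem \ref{theo:dSP}, and by \cite{AR} it extends that theorem to central division algebras of degree $3$.

\subsection{Central division algebras}

\begin{proof}[Proof of Theorem \ref{theo:central}]
The case $u=0$ is trivial, so we assume that $u$ is nonscalar. Recall that $\calW=\ker \Trd$ and $w(D) \leq 2$.
If $g(u) \geq 2$, the trace criterion holds by Theorem \ref{theo:general}.

Otherwise, by Proposition \ref{prop:smallgenus}, we have $g(u)=1$, $n=4$, and $u$ is represented by $K \oplus K$, where $K$ is the companion matrix of a polynomial $t^2-\lambda t-\mu$ of $\F[t]$.
Conversely, every such $K \oplus K$ is a Frobenius form of genus $1$. Here $u$ is quadratic and $\str(u)=\{2\lambda\}$.
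By Theorem \ref{theo:special}, $u$ is the sum of two nilpotent endomorphisms if and only if $2\lambda$ is a commutator. On the other hand, its reduced trace is $2d\lambda$.

If $2\lambda=0$, both conditions hold. If $2d\lambda \neq 0$, both fail.
In the remaining case, $\lambda \neq 0$ and $\car(\F)$ is an odd prime that divides $d$. Then the reduced trace is zero, and $2\lambda$ is a commutator if and only if $1$ is.
\end{proof}

In the same way, Corollary \ref{cor:Fillmore} gives the following statement.

\begin{cor}
Let $D$ be centrally finite and $n \geq 5$. Let $A \in \Mat_n(D)$ be such that $\rk(A-\lambda I_n) \geq 2$ for all $\lambda \in \F$.
Then every list $(d_1,\dots,d_n)$ with $\Trd(d_1+\cdots+d_n)=\Trd(\Tr A)$ is the diagonal of a matrix similar to $A$.
\end{cor}

\begin{Rem}\label{rem:cyclic}
Suppose that $D$ has prime degree $d=\car(\F)$. It is classical that $1$ is then a commutator if and only if $D$ is a cyclic algebra.
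Indeed, if $[x,y]=1$, then $z:=xy$ satisfies $x^{-1}zx=z-1$, so $\F(z)$ is a cyclic extension of degree $d$ of $\F$.
Conversely, if $D$ is cyclic, the Artin--Schreier and Skolem--Noether theorems give $z \in D$ and $x \in D^\times$ with $x^{-1}zx=z-1$, and then $[x,x^{-1}z]=1$.
So, for odd $d$, the exception in Theorem \ref{theo:central} occurs over $D$ exactly when $D$ is not cyclic.
\end{Rem}

\end{document}
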